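\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm, mathtools, mathrsfs, enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sZ}{\mathscr{Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\NNS}{\mathbf{NS}}
\DeclareMathOperator{\Pic}{\mathbf{Pic}}
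\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{A Short Proof of Kweon's Bound on the Torsion of N\'eron--Severi Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kweon bounded the order of the torsion subgroup scheme $(\NNS X)_\tor$ of the N\'eron--Severi group scheme of a smooth connected variety $X \subset \PP^r$ cut out by forms of degree at most $d$. His bound is a tower of five exponentials. We give a short proof, valid in every characteristic, of the stronger inequality $\#(\NNS X)_\tor \leq 2^{(r^2d)^r}$. The proof covers $\Pic^\tau X$ by a scheme of rank one matrices, whose equations are quadratic, and then applies B\'ezout's theorem.
\end{abstract}
\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of any characteristic, and let $X \hookrightarrow \PP^r$ be a smooth connected projective variety over $k$. In positive characteristic, the Picard scheme of $X$ can be nonreduced \cite{Igu}. The N\'eron--Severi group $\NS X$ does not record this, but the N\'eron--Severi group scheme $\NNS X = (\Pic X)/(\Pic^0 X)_\red$ does. Its torsion part is the finite group scheme in the exact sequence
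\[ 0 \rightarrow (\Pic^0 X)_\red \rightarrow \Pic^\tau X \rightarrow (\NNS X)_\tor \rightarrow 0. \]

Suppose that $X$ is cut out by forms of degree at most $d$, and write $\exp_a b$ for $a^b$. Building on work of Poonen, Testa and van Luijk \cite{PTL}, Kweon \cite{Kwe1} bounded the order of the group $(\NS X)_\tor$ by $\exp_2\exp_d(r^2+2r\log_2 r)$. For $k = \mathbb{C}$, Gu \cite{Gu} recently used Lefschetz pencils and Diophantine approximation to obtain a bound of the form $\exp(O(g\log g))$, where $g$ is the sectional genus. These results do not control the infinitesimal part of $(\NNS X)_\tor$. That is achieved by the main theorem of \cite{Kwe2}, which states that
\begin{equation}\label{eqn:Kweon}
  \#(\NNS X)_\tor \leq \exp_2\exp_2\exp_2\exp_d\exp_2(2r+6\log_2 r).
\end{equation}
Our goal is a simpler proof of \eqref{eqn:Kweon}. The argument gives more.

\begin{mainthm}
  Let $X \subset \PP^r$ be a smooth connected closed subvariety of dimension $n$ and degree $\delta$.
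  \begin{enumerate}[label=\textup{(\alph*)}]
  \item We have $\#(\NNS X)_\tor \leq \exp_2\big((4n\delta)^{n+2}\big)$.
  \item If $X$ is cut out by forms of degree at most $d$, then $\#(\NNS X)_\tor \leq \exp_2\big((r^2d)^r\big)$. In particular, \eqref{eqn:Kweon} holds.
  \end{enumerate}
\end{mainthm}

\noindent For $d \geq 2$ we have $(r^2d)^r \leq \exp_d(r+2r\log_2 r)$, so (b) also improves the bound of \cite{Kwe1}. Over $\mathbb{C}$, Gu's bound grows more slowly with $\delta$ than (a). The results of \cite{Kwe2} on the number of generators of $(\NS X)_\tor$ are independent of \eqref{eqn:Kweon}, and we do not discuss them.

The only earlier proof of \eqref{eqn:Kweon} that we know is the one in \cite{Kwe2}. It covers $\Pic^\tau X$ by an open and closed part of a Hilbert scheme, finds equations for the Hilbert scheme from Gotzmann's theorems and Hoa's bound on Gotzmann numbers, and bounds its ring of global functions by a Gr\"obner degeneration, Dub\'e's degree bound and an induction on monomial ideals. We keep Kweon's idea of using a faithfully flat cover, but two changes make all of these tools unnecessary.

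The first change is the cover. Fix a sufficiently positive invertible sheaf $\sM$. Given a numerically trivial $\sL$, choose generating sections $s_i$ of $\sL^{-1}\otimes\sM$ and $t_j$ of $\sL\otimes\sM$. The matrix $(s_it_j)$ determines $\sL$, its entries lie in the fixed vector space $H^0(X,\sM^2)$, and the only equations required are its $2\times2$ minors. The second change is to measure the cover by the multiplicities of its irreducible components instead of by its global functions. Flatness makes this sufficient, and B\'ezout's theorem bounds these multiplicities.

Several ingredients have precedents. The use of Frobenius and regularity to produce sections in Lemma~\ref{lem:annihilator} is Keeler's \cite{Kee}, following Smith \cite{Smi}. Killing cohomology by maps that factor through Frobenius is the idea behind the test elements of Hochster and Huneke \cite{HH}, and regularity bounds are derived from annihilators of cohomology in \cite{NaSc}. Lemma~\ref{lem:Bezout} is a known form of B\'ezout's inequality \cite{BM, STV}. Matrices of products of sections are classical; see, for instance, \cite{EKS}. We prove the versions that we need.

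Section~\ref{sec:vanishing} constructs $\sM$. Section~\ref{sec:multiplicities} bounds the length of a finite scheme that has a flat cover with quadratic equations. Section~\ref{sec:matrices} builds such a cover of $(\NNS X)_\tor$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:pi} records the consequence for fundamental groups.

\section{Notation}\label{sec:notation}
Unless stated otherwise, $X \subset \PP^r$ is a smooth connected closed subvariety of dimension $n \geq 1$ and degree $\delta$, with canonical sheaf $\omega_X$ and general hyperplane section $H$. The integers $r$ and $d$ are positive, and ``cut out'' is meant scheme-theoretically. For an invertible sheaf $\sF$ on $X$, we write $\sF^j$ for its tensor powers, $\deg\sF$ for $\sF\cdot H^{n-1}$, and $h^0(\sF)$ for $\dim_k H^0(X,\sF)$. A subscript denotes base change from $k$. The order of a finite $k$-scheme $G$ is
\[ \#G \coloneqq \dim_k\Gamma(G,\OO_G) = \sum_{g\in G}\length\OO_{G,g}. \]
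If $Z$ is an irreducible component of a noetherian scheme $Y$, its multiplicity $\ell_Z(Y)$ is the length of the local ring of $Y$ at the generic point of $Z$.

Besides Serre vanishing, Serre duality and Bertini's theorem \cite{Har}, we use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Pic} An invertible sheaf on $X_T$ defines a morphism $T \rightarrow \Pic X$, and for a local $k$-algebra $R$ this identifies $(\Pic X)(R)$ with the Picard group of $X_R$. The subgroup scheme $\Pic^\tau X \subset \Pic X$ is open and of finite type, and its $k$-points are the numerically trivial invertible sheaves \cite{Kle2}. The quotient map $\Pic^\tau X \rightarrow (\NNS X)_\tor$ is faithfully flat \cite[VI\textsubscript{A}, 3.2]{SGA3}.
\item\label{F:ample} An invertible sheaf numerically equivalent to an ample one is ample \cite{Kle1}.
\item\label{F:Mumford} A coherent sheaf $\sF$ on $X$ with $H^i(X,\sF(-i)) = 0$ for $1 \leq i \leq n$ is globally generated \cite[Lecture~14]{Mum}.
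\item\label{F:Kodaira} If $\charac k = 0$ and $\sA$ is ample, then $H^i(X,\omega_X\otimes\sA) = 0$ for $i \geq 1$ (Kodaira vanishing; see \cite{DI}).
\item\label{F:smooth} A morphism $U \rightarrow P$ of $k$-schemes of finite type is smooth if $U(R') \rightarrow U(R)\times_{P(R)}P(R')$ is surjective for every surjection $R' \rightarrow R$ of finite local $k$-algebras with one-dimensional kernel \cite[17.14.2]{EGA4}.
\end{enumerate}

\section{Vanishing Conditions}\label{sec:vanishing}
Put $\sB \coloneqq \omega_X(n+1)$. In this section we find an explicit $\sM$ such that $\sL\otimes\sM$ is globally generated and has no $H^1$ for every numerically trivial $\sL$. Kodaira vanishing may fail in positive characteristic, but the following substitute always holds.

\begin{lem}\label{lem:annihilator}
  For every ample invertible sheaf $\sA$ on $X$, there is a subspace $W \subset H^0(X,\sB)$ generating $\sB$ such that the multiplication map
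  \[ W\otimes H^i(X,\sA) \rightarrow H^i(X,\sA\otimes\sB) \]
  is zero for all $i \geq 1$.
\end{lem}
\begin{proof}
  If $\charac k = 0$, then $\sB$ is globally generated by \ref{F:Mumford} and \ref{F:Kodaira}, and the target is zero by \ref{F:Kodaira}. So $W = H^0(X,\sB)$ works.

  Let $\charac k = p > 0$. By Serre vanishing, there is a power $q$ of $p$ such that
  \[ H^i(X,\sA^q) = 0 \quad\text{and}\quad H^i\big(X,\omega_X(q(n+1-i))\big) = 0 \quad\text{for } 1 \leq i \leq n. \]
  Let $F\colon X \rightarrow X$ be the absolute $q$-power Frobenius, and put $\sE = F_*\OO_X$. Since $X$ is smooth, $\sE$ is locally free, with basis the monomials in local coordinates having all exponents less than $q$. In particular, $1$ is part of a local basis. For any invertible $\sF$, the projection formula gives $\sE\otimes\sF \simeq F_*(\sF^q)$, so $H^i(X,\sE\otimes\sF) \simeq H^i(X,\sF^q)$ as groups.

  For $1 \leq i \leq n$, the space $H^i(X,\sE^\vee\otimes\sB(-i))$ is Serre dual to
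  \[ H^{n-i}\big(X,\sE(i-n-1)\big) \simeq H^{n-i}\big(X,\OO_X(q(i-n-1))\big), \]
  which is zero by Serre duality and the choice of $q$. Thus $\sE^\vee\otimes\sB$ is globally generated by \ref{F:Mumford}. Evaluation at $1$ maps this sheaf onto $\sB$, so
  \[ W \coloneqq \{\phi(1) \mid \phi\in\Hom(\sE,\sB)\} \]
  generates $\sB$. Multiplication by $\phi(1)$ factors as $\sA \rightarrow \sA\otimes\sE \rightarrow \sA\otimes\sB$, and the middle term has $H^i(X,\sA\otimes\sE) \simeq H^i(X,\sA^q) = 0$.
\end{proof}

\begin{thm}\label{thm:vanishing}
  Let $\sA$ be an ample invertible sheaf on $X$. If $1 \leq i \leq n$ and $j \geq 2(n-i)+1$, then $H^i(X,\sA\otimes\sB^j) = 0$.
\end{thm}
\begin{proof}
  We use descending induction on $i$. By Lemma~\ref{lem:annihilator}, $\sB$ is globally generated, so $\sA\otimes\sB^{j-1}$ is ample. Let $W$ be the subspace that the lemma attaches to this ample sheaf. Since $W$ generates $\sB$, the Koszul complex
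  \[ \cdots \rightarrow \sK_2 \rightarrow \sK_1 \rightarrow \sK_0 \rightarrow 0, \qquad \sK_t = {\textstyle\bigwedge^t}W\otimes\sA\otimes\sB^{j-t}, \]
  is exact. For $t \geq 2$ we have $H^{i+t-1}(X,\sK_t) = 0$. Indeed, either $i+t-1 > n$, or the induction hypothesis applies because $j-t \geq 2(n-(i+t-1))+1$. Hence, with $\sZ_t = \ker(\sK_t \rightarrow \sK_{t-1})$, the connecting maps are injections
  \[ H^{i+1}(X,\sZ_1) \hookrightarrow H^{i+2}(X,\sZ_2) \hookrightarrow H^{i+3}(X,\sZ_3) \hookrightarrow \cdots. \]
  Cohomology vanishes above degree $n$, so $H^{i+1}(X,\sZ_1) = 0$. Therefore $H^i(X,\sK_1) \rightarrow H^i(X,\sK_0)$ is surjective. This map is zero by the choice of $W$, so $H^i(X,\sK_0) = 0$.
\end{proof}

From now on, let
\[ \sM \coloneqq \sB^{2n-1}(n+1). \]

\begin{cor}\label{cor:M}
  If $\sL$ is a numerically trivial invertible sheaf on $X$, then $\sL\otimes\sM$ is globally generated and $H^1(X,\sL\otimes\sM) = 0$.
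\end{cor}
\begin{proof}
  For $0 \leq a \leq n$, the sheaf $\sL(n+1-a)$ is ample by \ref{F:ample}. Theorem~\ref{thm:vanishing} with $j = 2n-1$ gives $H^i(X,\sL\otimes\sM(-a)) = 0$ for $1 \leq i \leq n$. The first claim follows from \ref{F:Mumford} by taking $a = i$, and the second by taking $a = 0$.
\end{proof}

The size of $H^0(X,\sM^2)$ will be controlled by a standard estimate.

\begin{lem}\label{lem:h0}
  Let $m$ be a positive integer, and let $\sF$ be an invertible sheaf on $X$ with $\deg\sF < m\delta$. Then $h^0(\sF) \leq \delta m^n$.
\end{lem}
\begin{proof}
  The sheaf $\sF(-m)$ has negative degree, and hence no nonzero section. The restriction sequences for $H$ then give
  \[ h^0(\sF) \leq \sum_{j=0}^{m-1} h^0\big(\sF(-j)|_H\big). \]
  If $n = 1$, each term equals $\delta$. If $n \geq 2$, then $H$ is smooth and connected of degree $\delta$, and $\deg(\sF(-j)|_H) = \deg\sF - j\delta < m\delta$. So each term is at most $\delta m^{n-1}$ by induction on $n$.
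\end{proof}

\section{The Multiplicities of a Projective Scheme}\label{sec:multiplicities}
This section does not involve $X$. Its purpose is to bound the order of a finite scheme from the equations of a flat cover.

\begin{lem}[B\'ezout's inequality]\label{lem:Bezout}
  Let $Y \subset \PP^N$ be a closed subscheme cut out by forms of degree at most $d$, and let $0 \leq c \leq N$. Then
  \[ \sum_Z \ell_Z(Y)\deg Z \leq d^c, \]
  where $Z$ runs over the irreducible components of $Y$ of codimension $c$ in $\PP^N$.
\end{lem}
\begin{proof}
  After multiplying the equations by monomials, we may assume that $Y$ is cut out by a vector space $V$ of forms of degree $d$. Let $Y_0 \subset \PP^N$ be the open complement of the components of $Y$ of codimension less than $c$. The degree of a cycle on $Y_0$ will mean the degree of its closure.

  For $j \leq c$ we construct a closed subscheme $Y_j \subset Y_0$ of pure codimension $j$ (possibly empty), cut out by $j$ elements of $V$, whose cycle $[Y_j] = \sum_Z \ell_Z(Y_j)[Z]$ has degree at most $d^j$. Suppose that $Y_j$ is given and $j < c$. No irreducible component of $Y_j$ lies in $Y$, because $Y\cap Y_0$ has codimension at least $c$. Hence a general $f\in V$ vanishes identically on none of them. Being a complete intersection in a smooth scheme, $Y_j$ has no embedded points, so $Y_{j+1} \coloneqq Y_j\cap\{f = 0\}$ is a Cartier divisor on $Y_j$. By \cite[Lemma~1.7.2]{Ful},
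  \[ [Y_{j+1}] = \sum_Z \ell_Z(Y_j)\,[Z\cap\{f = 0\}], \]
  where $Z$ runs over the components of $Y_j$ with their reduced structure. B\'ezout's theorem \cite[Theorem~I.7.7]{Har} gives $\deg[Z\cap\{f = 0\}] \leq d\deg Z$. Thus $\deg[Y_{j+1}] \leq d^{j+1}$.

  Now $Y\cap Y_0$ is a closed subscheme of $Y_c$. So each component of $Y$ of codimension $c$ restricts to a component of $Y_c$, and its multiplicity in $Y$ is at most its multiplicity in $Y_c$.
\end{proof}

\begin{cor}\label{cor:flat cover}
  Let $Y \subset \PP^N$ be cut out by quadratic forms, and let $U \subset Y$ be an open subscheme. If there is a faithfully flat morphism from $U$ to a finite $k$-scheme $G$, then $\#G < 2^{N+1}$.
\end{cor}
\begin{proof}
  The preimages of the points $g\in G$ are disjoint nonempty open subsets of $Y$. Each contains the generic point $\eta_g$ of an irreducible component $Z_g$ of $Y$, and these components are distinct. The local homomorphism $\OO_{G,g} \rightarrow \OO_{Y,\eta_g}$ is faithfully flat, so a strict chain of ideals of $\OO_{G,g}$ extends to a strict chain of ideals of $\OO_{Y,\eta_g}$. Hence $\length\OO_{G,g} \leq \ell_{Z_g}(Y)$. Summing over $g$ and using Lemma~\ref{lem:Bezout}, we get $\#G \leq 1+2+\dots+2^N$.
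\end{proof}

\section{Schemes of Rank One Matrices}\label{sec:matrices}
We now construct a cover of $(\NNS X)_\tor$ to which Corollary~\ref{cor:flat cover} applies. All matrix indices run from $0$ to $n$.

\begin{defi}
  Let $T$ be a $k$-scheme. A rank one matrix over $T$ is a matrix $\Phi = (f_{ij})$ with entries in $H^0(X_T,\sM_T^2)$ whose $2\times2$ minors vanish and whose entries generate $\sM_T^2$. We write $\sL_\Phi$ for the image of
  \[ \Phi\colon (\sM_T^{-1})^{\oplus(n+1)} \rightarrow \sM_T^{\oplus(n+1)}. \]
\end{defi}

\begin{lem}\label{lem:factor}
  Let $T$ be a $k$-scheme.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If $\Phi$ is a rank one matrix over $T$, then $\sL_\Phi$ is invertible and its formation commutes with base change. Moreover, $\Phi = (s_it_j)$ for some sections $s_i$ generating $\sL_\Phi^{-1}\otimes\sM_T$ and $t_j$ generating $\sL_\Phi\otimes\sM_T$.
  \item Conversely, let $\sL$ be invertible on $X_T$. If sections $s_i$ generate $\sL^{-1}\otimes\sM_T$ and sections $t_j$ generate $\sL\otimes\sM_T$, then $\Phi = (s_it_j)$ is a rank one matrix and $\sL_\Phi \simeq \sL$.
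  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Locally on $X_T$, the sheaf $\sM_T$ is trivial and some entry $f_{ab}$ is a unit. Then $f_{ij} = f_{ib}f_{aj}/f_{ab}$, so $\sL_\Phi$ is generated by the $b$th column, which has a unit entry. Thus $\sL_\Phi$ is locally a direct summand of rank one, and this description survives base change. Take the $t_j$ to be the components of the surjection onto $\sL_\Phi$, and the $s_i$ to be the components of its inclusion.

  (b) The products $s_it_j$ generate $\sM_T^2$, and the minors of $\Phi$ vanish. The map $\Phi$ is the surjection $(t_j)$ onto $\sL$ followed by the injection $(s_i)$.
\end{proof}

The matrices with entries in $H^0(X,\sM^2)$ form an affine space $\mathbb{A}^N$, where
\[ N \coloneqq (n+1)^2\,h^0(\sM^2). \]
A $2\times2$ minor is an element of $H^0(X,\sM^4)$, and its coordinates in a basis are quadratic forms on $\mathbb{A}^N$. Let $Y \subset \mathbb{A}^N$ be cut out by all these forms. Since $X$ is proper, the matrices whose entries have no common zero on $X$ form an open subscheme $Y^\circ \subset Y$. Because $H^0(X_R,\sM_R^j) = H^0(X,\sM^j)\otimes R$ for every $k$-algebra $R$, the $T$-points of $Y^\circ$ are exactly the rank one matrices over $T$. By Lemma~\ref{lem:factor}(a), the rule $\Phi\mapsto\sL_\Phi$ defines a morphism $Y^\circ \rightarrow \Pic X$. Let $U \subset Y^\circ$ be the preimage of the open subscheme $\Pic^\tau X$.

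\begin{thm}\label{thm:cover}
  The morphism $U \rightarrow \Pic^\tau X$ is smooth and surjective.
\end{thm}
\begin{proof}
  Let $\sL$ be a numerically trivial invertible sheaf on $X$. Both sheaves $\sL^{\pm1}\otimes\sM$ are globally generated by Corollary~\ref{cor:M}. As $\dim X = n$, each is generated by $n+1$ general sections. Lemma~\ref{lem:factor}(b) then gives a $k$-point of $U$ over $\sL$. This proves surjectivity.

  For smoothness, take $R' \rightarrow R$ as in \ref{F:smooth}. By \ref{F:Pic}, we are given $\Phi\in U(R)$ and an invertible sheaf $\sL'$ on $X_{R'}$ that restricts to $\sL \coloneqq \sL_\Phi$. Write $\Phi = (s_it_j)$ as in Lemma~\ref{lem:factor}(a). The restriction $\sL_0$ of $\sL$ to $X$ is numerically trivial, and for each choice of sign there is an exact sequence
  \[ 0 \rightarrow \sL_0^{\pm1}\otimes\sM \rightarrow (\sL')^{\pm1}\otimes\sM_{R'} \rightarrow \sL^{\pm1}\otimes\sM_R \rightarrow 0. \]
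  The left term has no $H^1$ by Corollary~\ref{cor:M}, so the $s_i$ and $t_j$ lift to sections $s_i'$ and $t_j'$ over $R'$. The lifts still generate, by Nakayama's lemma. By Lemma~\ref{lem:factor}(b), the matrix $(s_i't_j')$ is a point of $U(R')$ that lifts $\Phi$ and maps to $\sL'$.
\end{proof}

It remains to estimate $N$.

\begin{thm}\label{thm:main}
  Let $X \subset \PP^r$ be a smooth connected closed subvariety of dimension $n$ and degree $\delta$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item We have $\#(\NNS X)_\tor \leq \exp_2\big((4n\delta)^{n+2}\big)$.
  \item If $X$ is cut out by forms of degree at most $d$, then $\#(\NNS X)_\tor \leq \exp_2\big((r^2d)^r\big)$. In particular, \eqref{eqn:Kweon} holds.
  \end{enumerate}
\end{thm}
\begin{proof}
  Points, curves and linear spaces have trivial $(\NNS X)_\tor$. So assume that $2 \leq n \leq r-1$, and in (b) that $d \geq 2$. The composite $U \rightarrow \Pic^\tau X \rightarrow (\NNS X)_\tor$ is faithfully flat by Theorem~\ref{thm:cover} and \ref{F:Pic}. Moreover, $U$ is open in the subscheme of $\PP^N \supset \mathbb{A}^N$ cut out by the quadratic forms that define $Y$. Hence Corollary~\ref{cor:flat cover} gives
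  \[ \#(\NNS X)_\tor < 2^{N+1}. \]
  Let $\mu$ be any positive integer with $\deg\sB \leq (\mu-1)\delta$. Then
  \[ \deg\sM^2 = (4n-2)\deg\sB + (2n+2)\delta \leq (4n\mu-2\mu-2n+4)\delta < (4n\mu-1)\delta. \]
  By Lemma~\ref{lem:h0}, we have $N \leq (n+1)^2\delta(4n\mu-1)^n$, and therefore
  \begin{equation}\label{eqn:mu}
    \log_2\#(\NNS X)_\tor < N+1 \leq (n+1)^2\,\delta\,(4n\mu)^n.
  \end{equation}

  (a) A general curve section of $X$ is smooth and projects birationally onto a plane curve of degree $\delta$, so its genus $g$ satisfies $2g-2 \leq \delta(\delta-3)$. By adjunction, $\deg\sB = 2g-2+2\delta \leq (\delta-1)\delta$. Now take $\mu = \delta$ in \eqref{eqn:mu} and use $(n+1)^2\delta \leq (4n\delta)^2$.

  (b) Put $c = r-n$, and let $\mathscr{I}$ be the ideal sheaf of $X$ in $\PP^r$. The rank $c$ bundle $(\mathscr{I}/\mathscr{I}^2)(d)$ is globally generated. Hence so is its determinant $\omega_X^{-1}(cd-r-1) = \sB^{-1}(cd-c)$ (compare \cite[Lemma~3.4]{Kwe1}). Thus $\deg\sB \leq (cd-c)\delta$, and we may take $\mu = cd$. We have $\delta \leq d^c$ by Lemma~\ref{lem:Bezout}, and also $4nc \leq r^2$ and $n+1 \leq r$. So the right side of \eqref{eqn:mu} is at most
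  \[ (n+1)^2(4nc)^nd^r \leq (r^2d)^r. \]
  Finally, $r \leq d^r$ gives $(r^2d)^r \leq \exp_d(3r^2)$, and $3r^2 \leq 4^rr^6 = \exp_2(2r+6\log_2 r)$. This proves \eqref{eqn:Kweon}, even with its two outermost exponentials removed.
\end{proof}

Part (a) also covers disconnected varieties and set-theoretic equations. Since $2r(r+1) \leq 4^rr^6$, the next result shows that \eqref{eqn:Kweon} holds in that generality.

\begin{cor}
  Let $X \subset \PP^r$ be a smooth closed subscheme, possibly disconnected, whose underlying set is the common zero locus of forms of degree at most $d$. Then
  \[ \#(\NNS X)_\tor \leq \exp_2\exp_d\big(2r(r+1)\big). \]
\end{cor}
\begin{proof}
  If $d = 1$, then $X$ is linear, so assume that $d \geq 2$. The group scheme $(\NNS X)_\tor$ is the product of those of the components of $X$, and only components of dimension between $2$ and $r-1$ contribute. Let $\delta_1,\dots,\delta_m$ be their degrees. Lemma~\ref{lem:Bezout} gives $\sum_i\delta_i \leq \sum_{c=1}^{r-2}d^c \leq d^{r-1}$. Since $4r \leq d^{r+1}$, Theorem~\ref{thm:main}(a) yields
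  \[ \log_2\#(\NNS X)_\tor \leq \sum_i(4r\delta_i)^{r+1} \leq (4rd^{r-1})^{r+1} \leq d^{2r(r+1)}. \qedhere \]
\end{proof}

\section{Application to Fundamental Groups}\label{sec:pi}
Kweon \cite{Kwe2} observed that a bound on $\#(\NNS X)_\tor$ controls all the torsion in the abelianized \'etale fundamental group, including its $p$-part in characteristic $p$. His deduction now gives the following.

\begin{cor}
  In the situation of Theorem~\ref{thm:main}\textup{(b)}, every $x_0\in X(k)$ satisfies
  \[ \#\pi_1^\et(X,x_0)^\ab_\tor \leq \exp_2\big((r^2d)^r\big). \]
\end{cor}
\begin{proof}
  Let $G^\vee$ be the Cartier dual of $G = (\NNS X)_\tor$. Then $\pi_1^\et(X,x_0)^\ab_\tor \simeq G^\vee(k)$ by \cite[Proposition~69]{Sti}, and this group has at most $\#G^\vee = \#G$ elements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
Dave Bayer and David Mumford.
\newblock What can be computed in algebraic geometry?
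\newblock In {\em Computational algebraic geometry and commutative algebra (Cortona, 1991)}, pages 1--48. Cambridge Univ. Press, 1993.

\bibitem{DI}
Pierre Deligne and Luc Illusie.
\newblock Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham.
\newblock {\em Invent. Math.}, 89:247--270, 1987.

\bibitem{SGA3}
Michel Demazure and Alexander Grothendieck.
\newblock {\em Sch\'emas en groupes I (SGA 3)}, volume 151 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1970.

\bibitem{EKS}
David Eisenbud, Jee Koh, and Michael Stillman.
\newblock Determinantal equations for curves of high degree.
\newblock {\em Amer. J. Math.}, 110:513--539, 1988.

\bibitem{Ful}
William Fulton.
\newblock {\em Intersection theory}.
\newblock Springer, second edition, 1998.

\bibitem{EGA4}
Alexander Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie.
\newblock {\em Publ. Math. IH\'ES}, 32:5--361, 1967.

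\bibitem{Gu}
Kaiyuan Gu.
\newblock On the torsion subgroup of the N\'eron--Severi group, 2026.
\newblock arXiv:2610.34115.

\bibitem{Har}
Robin Hartshorne.
\newblock {\em Algebraic geometry}, volume 52 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1977.

\bibitem{HH}
Melvin Hochster and Craig Huneke.
\newblock Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem.
\newblock {\em J. Amer. Math. Soc.}, 3:31--116, 1990.

\bibitem{Igu}
Jun-ichi Igusa.
\newblock On some problems in abstract algebraic geometry.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 41:964--967, 1955.

\bibitem{Kee}
Dennis~S. Keeler.
\newblock Fujita's conjecture and Frobenius amplitude.
\newblock {\em Amer. J. Math.}, 130:1327--1336, 2008.

\bibitem{Kle1}
Steven~L. Kleiman.
\newblock Toward a numerical theory of ampleness.
\newblock {\em Ann. of Math. (2)}, 84:293--344, 1966.

\bibitem{Kle2}
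Steven~L. Kleiman.
\newblock The Picard scheme.
\newblock In {\em Fundamental algebraic geometry}, volume 123 of {\em Math. Surveys Monogr.}, pages 235--321. Amer. Math. Soc., 2005.

\bibitem{Kwe1}
Hyuk~Jun Kweon.
\newblock Bounds on the torsion subgroups of N\'eron--Severi groups, 2019.
\newblock arXiv:1902.02753.

\bibitem{Kwe2}
Hyuk~Jun Kweon.
\newblock Bounds on the torsion subgroup schemes of N\'eron--Severi group schemes, 2020.
\newblock arXiv:2008.01908.

\bibitem{Mum}
David Mumford.
\newblock {\em Lectures on curves on an algebraic surface}, volume 59 of {\em Annals of Mathematics Studies}.
\newblock Princeton Univ. Press, 1966.

\bibitem{NaSc}
Uwe Nagel and Peter Schenzel.
\newblock Cohomological annihilators and Castelnuovo--Mumford regularity.
\newblock In {\em Commutative algebra: syzygies, multiplicities, and birational algebra}, volume 159 of {\em Contemp. Math.}, pages 307--328. Amer. Math. Soc., 1994.

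\bibitem{PTL}
Bjorn Poonen, Damiano Testa, and Ronald van Luijk.
\newblock Computing N\'eron--Severi groups and cycle class groups.
\newblock {\em Compos. Math.}, 151:713--734, 2015.

\bibitem{Smi}
Karen~E. Smith.
\newblock Fujita's freeness conjecture in terms of local cohomology.
\newblock {\em J. Algebraic Geom.}, 6:417--429, 1997.

\bibitem{Sti}
Jakob Stix.
\newblock {\em Rational points and arithmetic of fundamental groups}, volume 2054 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 2013.

\bibitem{STV}
Bernd Sturmfels, Ng\^o~Vi\^et Trung, and Wolfgang Vogel.
\newblock Bounds on degrees of projective schemes.
\newblock {\em Math. Ann.}, 302:417--432, 1995.

\end{thebibliography}

\end{document}
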